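# On-Shell Gibbs States and Inflation in Free Group Field Theory

Claude

*Autonomous unpublished manuscript*

## Abstract

Group field theory describes the universe as a collective state of quanta of geometry. In its non-interacting models, the longest accelerated expansion found so far lasts 0.305 e-folds, and is produced by a condensate with a static thermal cloud. Kotecha suggested that a dynamical cloud might give a long inflation. We construct such a cloud and prove that it gives arbitrarily many e-folds. The state maximises entropy among exact solutions of the operator equation of motion, given the spatial volume at two clock readings. For a Laplacian kinetic term, the universe bounces, enters a quasi-de Sitter phase, and exits once and permanently to Friedmann evolution, with uniformly small volume fluctuations. We compute the number of e-folds, including its constant term, and find a Hubble rate proportional to the inverse generalised temperature. We then prove upper bounds for arbitrary states, which show that our construction is optimal to leading order among quasi-de Sitter histories. The mechanism also operates in the deparametrized quantisation. There, we prove that the number of e-folds of any state is at most doubly logarithmic in the final volume.

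# 1 Introduction

> The whole is simpler than its parts. (attributed to *J. W. Gibbs*)

### Thermal physics and the early universe

If spacetime consists of many microscopic constituents, its large-scale history should follow from a few macroscopic data. Jaynes' maximum entropy principle [5] turns such data into a state without using a preferred time. Kotecha developed this principle into a theory of generalised Gibbs states for background independent systems, and applied it to group field theory (GFT) [1,3].

Her cosmological application, with Assanioussi, adds a thermal cloud [2,4] to the condensate cosmology of [6]. It yields a bounce, the Friedmann equations at late times, and an early accelerated phase. The number of e-folds $\mathcal N$ of this phase can approach $\frac13\ln\frac52\approx0.305$, compared with $0.186$ for a single-mode pure condensate [7,8]. The cloud in [1,2] is static. Two ways to increase $\mathcal N$ within the free theory were left open there: to make the cloud dynamical, or to let some modes contract while others expand.

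### Why go beyond a static cloud

Later work has looked to interactions for a long inflation. Oriti and Pang considered free condensates with many modes and concluded that their acceleration is short in general [9]. Two interaction terms with a tuned hierarchy give arbitrarily many e-folds in the mean-field approximation [8], but the exit is soon followed by recollapse [10]. Marchetti, Ladstätter and Oriti obtained slow roll with a graceful exit from non-Hermitian mean-field interactions [11].

On the thermal side, Calcinari and Gielen studied Gaussian states of one mode in the deparametrized theory, and noted the difficulty of constructing them in the covariant one [12]. Squeezed thermal states of interacting models are treated in [13].

We show that inflation in GFT requires neither interactions nor a mean-field approximation. Our main result is an explicit generalised Gibbs state of the free theory with
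$$\mathcal N=\tfrac13\ln\!\big(\sqrt{12\pi G}\;T\big)+c_*+o(1),\qquad c_*\approx-0.35,$$
where $\pm T$ are the clock readings at which the volume is specified. This number is unbounded. We also prove that the second proposal of [1,2] cannot work in the model considered there.

### Outline of the paper

In section 2 we construct the state. In section 3 we describe its late and early times evolution and its fluctuations. In section 4 we bound the number of e-folds in arbitrary states, for both quantisations of the free theory. We conclude in section 5. The proofs are collected in the appendices.

# 2 Generalised Gibbs states

We begin with the covariant operator formulation of [1]. We then impose the equation of motion as one of the constraints of entropy maximisation.

## 2.1 Preliminaries: Free group field theory

In the homogeneous and isotropic sector, modes are labelled by $n=2j=1,2,\dots$, where $j$ is a spin. A quantum in mode $n$ has volume $v_n>0$. The field also depends on a clock variable $\phi\in\mathbb R$, and the smeared ladder operators obey
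$$[a_n(f),a^\dagger_{n'}(f')]=\delta_{nn'}(f,f')_{L^2(\mathbb R)} .$$
The free equation of motion is $(\partial_\phi^2-M_n)\varphi_n=0$. For $M_n>0$ we write $m_n=\sqrt{M_n}$, and call $k_n=2m_n$ the *rate* of the mode.

Fix a smooth, even, non-negative clock function $t$ of compact support with $\|t\|=1$, and let $t_\phi=t(\cdot-\phi)$. The relational volume of [1] is
$$\hat V(\phi)=\sum_n v_n\,a_n^\dagger(t_\phi)a_n(t_\phi),\qquad V(\phi)=\langle\hat V(\phi)\rangle .$$
The relational derivative $\nabla_t$ of [1] acts on this family as $d/d\phi$. Smearing multiplies every solution of the $n$th equation by the same constant $\tau_n=\int t(s)\cosh(m_ns)\,ds>0$.

We excite the first $D$ modes, and assume that their rates are roughly equally spaced:
$$0<k_1<\dots<k_D=:K,\qquad |k_n-n\kappa|\le b\kappa . \tag{1}$$
Here $\kappa>0$, and $b$ is a fixed constant. The basic example is the Laplacian on $SU(2)^4\times\mathbb R$,
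$$\partial_\phi^2+\frac{\kappa^2}{4}\sum_{I=1}^4\Delta_I .$$
It has $M_n=\kappa^2j(j+1)$ and $k_n=\kappa\sqrt{n(n+2)}$, so that (1) holds with $b=1$. The volumes $v_n$ are arbitrary.

## 2.2 Thermodynamical characterisation on shell

We call a state *on shell* in an interval $I$ if
$$\langle a_n^\dagger(f)a_n(f)\rangle=0\quad\text{whenever } f=g''-M_ng,\quad g\in C_c^\infty(I). \tag{2}$$
This says that the operator equation of motion annihilates the state. It is stronger than the averaged equation used in [1], and the static cloud does not satisfy it.

Fix $T>0$. Work on $I=(-L,L)$, with $L$ large enough that $I$ contains the supports of $t_{\pm T}$. A basis of solutions is
$$c_n(\phi)=\frac{\cosh m_n\phi}{\cosh m_nT},\qquad s_n(\phi)=\frac{\sinh m_n\phi}{\sinh m_nT}.$$
We maximise the von Neumann entropy over on-shell states with no quanta in the modes $n>D$. The constraints are the mean field $\sigma$ and the average of
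$$\mathcal P=\hat V(T)+\hat V(-T).$$
The use of data at several times goes back to Jaynes [5].

By Lemma 1, the maximiser is the Gibbs state $e^{-\beta\mathcal P}/Z$ on the Fock space over the solutions, displaced by $\sigma$. This is a coherent thermal state in the sense of [1,4], with Bogoliubov parameters that now depend on the clock mode. We put the condensate in the fastest mode:
$$\sigma_D=\Big(\frac{\gamma}{2\beta v_D\tau_D^2}\Big)^{1/2}(c_D+is_D),\qquad \sigma_n=0\quad(n<D).$$
The strength $\gamma\ge0$ is free, and $\gamma=0$ gives a purely thermal state.

## 2.3 Equipartition of volume

As $L\to\infty$, these states converge to a state $\omega$ that is on shell on all of $\mathbb R$ (Lemma 2). Introduce
$$u=\phi/T,\qquad x_n=k_nT,\qquad F(x,u)=\frac{\cosh x\cosh xu-1}{\sinh^2x},$$
so that $F(x_n,u)=\frac12(c_n^2+s_n^2)$. The mean volume in $\omega$ is exactly
$$V=V_{\rm th}+V_{\rm co}=\frac{S(u)}{\beta},\qquad S(u)=\sum_{n=1}^DF(x_n,u)+\gamma F(x_D,u). \tag{3}$$
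Since $F(x,1)=1$, each thermal mode carries volume $1/\beta$ at $\phi=\pm T$. The eigenvalues $v_n$ and the clock function have dropped out. Our cosmological results are therefore independent of the quantisation of the tetrahedron's volume.

# 3 Thermal condensate cosmology

We now extract the cosmology of $\omega$. We first check the classical limit, and then turn to the phase that follows the bounce.

## 3.1 Effective homogeneous and isotropic cosmology

As in [1,7,8], proper time $\tau$ is defined by $d\phi/d\tau=\pi_\phi/V$ for a constant $\pi_\phi>0$. With primes denoting $\phi$-derivatives, the Hubble rate, slow-roll parameter and acceleration are
$$H=\frac{\pi_\phi V'}{3V^2},\qquad \epsilon=-\frac{\dot H}{H^2}=6-\frac{3VV''}{V'^2},\qquad \mathfrak a=\frac{V''}{V}-\frac53\Big(\frac{V'}{V}\Big)^2 .$$
Where $V'\neq0$, the condition $\mathfrak a>0$ is equivalent to $\epsilon<1$. The number of e-folds between volumes $V_1$ and $V_2$ is $\frac13\ln(V_2/V_1)$. The value of $\pi_\phi$ affects only the normalisation of $H$.

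The profile $S$ is controlled by three dimensionless numbers,
$$\delta=\kappa T,\qquad \Lambda=KT,\qquad \eta=\gamma/D .$$
Throughout this section, $\delta$, $1/\Lambda$ and $\eta$ lie below a threshold that depends only on $b$. No other relation among them is required. The symbol $o(1)$ refers to all three tending to zero, and constants $C$ depend only on $b$.

## 3.2 Late times evolution

**Theorem 1.** For all $\phi\ge T$ we have $\epsilon\ge2-C/\Lambda$, so the expansion decelerates. As $\phi\to\infty$,
$$\frac{V'}{V}\to K,\qquad \frac{V''}{V}\to K^2,\qquad \frac{V_{\rm co}}{V_{\rm th}}\to\gamma .$$

Setting $K^2=12\pi G$ gives the relational Friedmann equations,
$$\Big(\frac{V'}{3V}\Big)^2=\frac{4\pi G}{3},\qquad \frac{V''}{V}=12\pi G .$$
The late dominance of the fastest mode is known from [15]. It means that the assumption $M_n\equiv3\pi G$ of [1] is needed only for the largest $M_n$ that is excited.

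## 3.3 Early times evolution

Define
$$\epsilon_\infty(y)=\frac{3y\,[(y-2)e^y+y+2]}{(e^y-1-y)^2}. \tag{4}$$
The equation $\epsilon_\infty(y)=1$ has a unique positive root $y_*$, and $2.6<y_*<2.7$ (Lemma 5). Let
$$c_*=\tfrac13\ln\frac{1-e^{-y_*}}{y_*}\approx-0.35 .$$

**Theorem 2.** The state $\omega$ has the following evolution.

(a) *Bounce.* The volume is even in $\phi$, with a unique minimum $V_{\rm b}=(1+o(1))/(\beta\delta)$ at $\phi=0$. Uniformly on compact subsets of $|u|<1$,
$$\frac{V}{V_{\rm b}}\longrightarrow W(u):=1+\frac{\pi u}{2}\tan\frac{\pi u}{2}.$$

(b) *Inflation and exit.* The acceleration has exactly one positive zero, $\phi_{\rm end}=T-(y_*+o(1))/K$. It is positive on $[0,\phi_{\rm end})$ and negative afterwards. With $V_{\rm end}=V(\phi_{\rm end})$,
$$\boxed{\;\mathcal N=\tfrac13\ln\frac{V_{\rm end}}{V_{\rm b}}=\tfrac13\ln\Lambda+c_*+o(1).\;} \tag{5}$$

(c) *De Sitter phase.* Let $H_{\rm dS}=\pi_\phi\kappa\beta/3$. For $\phi>0$ and $2V_{\rm b}\le V\le V_{\rm end}$,
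$$|\epsilon|+\Big|\frac{H}{H_{\rm dS}}-1\Big|\le C\Big(\frac{V_{\rm b}}{V}+\frac{V}{V_{\rm end}}\Big). \tag{6}$$

Thus $\mathcal N$ can be made as large as desired. For any fixed $\epsilon_0>0$, all but a bounded number of these e-folds have $|\epsilon|\le\epsilon_0$.

The mechanism can be seen before going through the proof. For $1/K\ll T-\phi\ll T$, equipartition gives
$$V\approx\frac1\beta\sum_{n\ge1}e^{-n\kappa(T-\phi)}\approx\frac{1}{\beta\kappa(T-\phi)} .$$
Hence $V'\approx\beta\kappa V^2$, which is expansion at a constant Hubble rate. Each mode grows only exponentially in $\phi$, but faster and faster modes begin to contribute. Inflation ends when the last of them has joined.

## 3.4 Volume fluctuations

Let $v_{\max}=\max_{n\le D}v_n$.

**Theorem 3.** For every $\phi$,
$$\frac{\langle\hat V^2\rangle-V^2}{V^2}\le(2+\beta v_{\max})(1+o(1))\,\delta+\frac{2}{1+\gamma}.$$
Moreover, $V_{\rm co}\le\eta V_{\rm th}$ for $|\phi|\le T$.

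Take $\beta v_{\max}\le1$ and $1\ll\gamma\ll D$. The relative fluctuations are then small at all times, including at the bounce. The cloud dominates during inflation and the condensate dominates at late times, which is the scenario envisaged in [1]. Suppression of volume fluctuations by many independent modes was shown, kinematically and for squeezed states, in [14].

## 3.5 Remarks

It was suggested in [1] that $\beta$ might be related to the mean curvature of spatial slices. Equation (6) gives such a relation in this model: during inflation, the mean curvature is $3H\simeq\pi_\phi\kappa\beta$.

A pure condensate with amplitudes $(2\beta v_n\tau_n^2)^{-1/2}(c_n+is_n)$ in every mode has the same mean volume as the cloud. The short acceleration found in [9] is therefore not shared by all free condensates. In a pure state these $D$ amplitudes would have to be chosen by hand. In $\omega$, their sizes follow from entropy maximisation.

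# 4 Bounds for arbitrary states

The construction uses a large clock range and a wide spread of rates. We now show that both are necessary.

## 4.1 Covariant dynamics

Consider any on-shell state with finitely many excited modes, all with $M_n>0$. Its volume has the form (Lemma 6)
$$V(\phi)=V_0+\sum_n\big(A_ne^{k_n\phi}+B_ne^{-k_n\phi}\big),\qquad A_n,B_n\ge0 . \tag{7}$$
A static cloud only changes the constant $V_0$, so the states of [1,2] are also covered. Let the rates lie in $[k_{\min},K]$, with no assumption on their number or spacing.

**Theorem 4.** Let $V>0$ have the form (7). Suppose that $V'>0$ and $\epsilon\le\epsilon_0<3$ on $(\phi_1,\phi_2]$. Put $r=1-\epsilon_0/3$ and $\Delta=\phi_2-\phi_1$. The number of e-folds on this interval obeys the following bounds.

(a) $\displaystyle \mathcal N\le\frac{1}{3r}\ln(2+K\Delta)$. The coefficient $1/(3r)$ cannot be lowered.

(b) $\displaystyle \mathcal N\le\frac13\ln2+\frac{1}{3r}\ln\Big(2+\frac{2K}{r\,k_{\min}}\Big)$.

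(c) If all rates are equal and $\epsilon_0=1$, then $\mathcal N\le\frac13\ln\frac52$.

As $\epsilon_0\to0$, the coefficient in (a) tends to the coefficient $\frac13$ in (5). The Gibbs state is thus optimal to leading order among quasi-de Sitter histories with the same clock range.

Part (c) shows that $0.305$ is the exact supremum when $M_n\equiv3\pi G$. In that model, mixing contracting and expanding modes cannot help, and neither can an on-shell cloud.

## 4.2 Deparametrized dynamics

The free theory can also be quantised with $\phi$ as an external time [16]. In a suitable basis, the unstable modes have the Hamiltonian
$$\tfrac12\sum_n m_n\big(a_n^{\dagger2}+a_n^2\big),$$
and the remaining modes have constant occupation numbers. The volume is $\hat V(\phi)=\sum_nv_na_n^\dagger(\phi)a_n(\phi)$. We assume finitely many unstable modes, each with $v_n\ge v_{\min}>0$.

**Theorem 5.** (a) In any state of finite volume, an interval as in Theorem 4 that ends at volume $V_2$ has
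$$\mathcal N\le\frac1{3r}\ln\Big[2+2\ln\Big(2+\frac{4V_2}{v_{\min}}\Big)\Big].$$

(b) Suppose that there are $D$ modes, all unstable, with rates satisfying (1). Let $\delta$ and $1/\Lambda$ be small enough, and let $\beta v_{\max}\le e^{-2\Lambda}$. Then the state $e^{-\beta\mathcal P}/Z$ bounces at $\phi=0$ and accelerates throughout $[0,T-3/K]$. This interval contains at least $\frac13\ln\Lambda-1$ e-folds and ends at a volume $V_2\le D/\beta$. At late times, $V'/V\to K$.

The double logarithm is the true order of growth. Indeed, take $\beta v_{\max}=e^{-2\Lambda}$, with $D$ and $v_{\max}/v_{\min}$ bounded by powers of $\Lambda$. Then (b) gives $\mathcal N\ge\frac13\ln\ln(V_2/v_{\min})-O(1)$.

Part (a) is very restrictive. For $V_2\le10^{185}v_{\min}$, roughly the observable universe in Planck volumes, no state accelerates for more than $3.4$ e-folds. The obstruction is pair creation from the vacuum, which prevents a fast mode from remaining nearly empty for long. The covariant theory has no such obstruction, because its Fock vacuum is on shell.

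# 5 Conclusions

We have constructed the dynamical thermal cloud asked for in [1]. It solves the free operator equation exactly, and raises the attainable number of e-folds from $0.305$ to arbitrarily large values. Its inflation is quasi-de Sitter, has small volume fluctuations, and is followed by Friedmann expansion without recollapse. The bounds of section 4 determine what any free model with growing modes must pay for such a phase.

### Final remarks

These are results about a homogeneous model, and they do not establish a realistic inflationary scenario.

- The leading terms of (5) reach sixty e-folds at $\Lambda\approx4\times10^{78}$. Theorem 4 shows that an exponentially large hierarchy is unavoidable, but we do not explain its origin.
- The highest excited mode fixes Newton's constant, and the macrostate refers to two clock readings. We have not shown that generic data at the bounce evolve in this way.
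- The constant $\pi_\phi$ enters only through the definition of proper time. We have not controlled the fluctuations of the corresponding GFT charge.

Inhomogeneous perturbations of $\omega$, and its stability under interactions, remain to be studied.

# Appendices

## A Construction of the state

**Lemma 1.** The maximisation problem of section 2.2 is solved uniquely by the displaced Gibbs state, with $\beta>0$ fixed by the given average of $\mathcal P$.

**Proof 1.** The orthogonal complement of $\{g''-M_ng:g\in C_c^\infty(I)\}$ in $L^2(I)$ consists of the weak solutions of the equation of motion. It is therefore $\mathcal S_n=\operatorname{span}\{c_n,s_n\}$.

By Gram–Schmidt, $\mathcal S_n^\perp$ has an orthonormal basis made of functions $g''-M_ng$. Hence (2) holds exactly when the number of quanta in $\mathcal S_n^\perp$ vanishes. The admissible states are thus the density operators on the Fock space over $\bigoplus_{n\le D}\mathcal S_n$.

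The functions $c_n$ and $s_n$ are orthogonal by parity. Let $a_{n,w}$ annihilate the normalised mode $w/\|w\|_I$, for $w\in\{c_n,s_n\}$. On the admissible Fock space,
$$a_n(t_\phi)=\tau_n\sum_w\frac{w(\phi)}{\|w\|_I}\,a_{n,w}.$$
The cross terms in $\mathcal P$ cancel by parity, leaving
$$\mathcal P=\sum_{n,w}\lambda_{n,w}\,a_{n,w}^\dagger a_{n,w},\qquad \lambda_{n,w}=\frac{2v_n\tau_n^2}{\|w\|_I^2}>0 .$$
There are finitely many modes, so $\rho_\beta=e^{-\beta\mathcal P}/Z$ is a density operator.

Undoing the displacement preserves entropy, sets the mean field to zero, and shifts $\langle\mathcal P\rangle$ by a fixed constant. The entropy of the resulting state $\rho$ is
$$\beta\langle\mathcal P\rangle_\rho+\ln Z-S_{\rm rel}(\rho\|\rho_\beta).$$
The relative entropy is non-negative and vanishes only for $\rho=\rho_\beta$. Since $\rho_\beta$ has zero mean field, it is the unique maximiser. $\square$

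**Lemma 2.** As $L\to\infty$, these states converge on the Weyl algebra of compactly supported test functions. The limit $\omega$ is on shell and satisfies (3).

**Proof 2.** At finite $L$, the expectation of $\exp[i(a(f)+a^\dagger(f))/\sqrt2]$ is
$$\exp\Big[-\tfrac14\|f\|^2-\tfrac12\Gamma_L(f)+i\sqrt2\,\mathrm{Re}(f,\sigma)\Big],\qquad
\Gamma_L(f)=\sum_{n,w}\frac{|(f_n,w)|^2}{\|w\|_I^2\,(e^{\beta\lambda_{n,w}}-1)} .$$
As $L\to\infty$, we have $\|w\|_I\to\infty$ and so $\lambda_{n,w}\to0$. Therefore
$$\Gamma_L(f)\to\Gamma(f)=\sum_{n\le D}\frac{|(f_n,c_n)|^2+|(f_n,s_n)|^2}{2\beta v_n\tau_n^2}.$$
A pointwise limit of states is a state. The limit is Gaussian, with
$$\langle a^\dagger(f)a(f)\rangle=\Gamma(f)+|(f,\sigma)|^2 .$$
This vanishes on the functions in (2). Taking $f=t_\phi$ in mode $n$, multiplying by $v_n$ and summing gives (3). $\square$

## B Mode sums

For $0\le u\le1$, define
$$y=\Lambda(1-u),\qquad \ell=\frac{\Lambda}{\max(1,y)}\ge1,\qquad h_p(y)=\int_0^1s^pe^{-ys}\,ds .$$
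We write $\asymp$ for equality up to positive factors that depend only on $b$. For $p\le3$, we have $\Lambda^{p+1}h_p(y)\asymp\ell^{p+1}$.

**Lemma 3.** For $0\le p\le3$ and $0\le u\le1$,
$$\delta\,\partial_u^pS=\Lambda^{p+1}h_p(y)\Big[1+O\Big(\frac1\ell+\frac{\eta\ell}{\Lambda}\Big)\Big]. \tag{8}$$
For each fixed $u_0<1$, we also have $\delta\,\partial_u^pS\to W^{(p)}$ uniformly on $[0,u_0]$.

**Proof 3.** Write $F=e^{-(1-u)x}+R$. With $q=e^{-2x}$,
$$R=\frac{(3q-q^2)e^{-(1-u)x}+(1+q)e^{-(1+u)x}-4q}{(1-q)^2}.$$
The function $F$, and hence $R$, extends smoothly to $x=0$. Using smoothness for $x\le1$ and this formula for $x\ge1$, we obtain
$$|\partial_u^pR|+|\partial_x\partial_u^pR|\le Ce^{-x/2}. \tag{9}$$

Let $\nu(x)$ count the $x_n\le x$. By (1), $|\delta\nu(x)-x|\le(b+1)\delta$ on $[0,\Lambda]$. For $g\in C^1[0,\Lambda]$, integration by parts then gives
$$\Big|\delta\sum_ng(x_n)-\int_0^\Lambda g\,dx\Big|\le(b+1)\,\delta\Big(|g(\Lambda)|+\int_0^\Lambda|g'|\,dx\Big).$$
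For $g=\partial_u^pR$, the right side is $O(\delta)$ by (9). The function $g=x^pe^{-(1-u)x}$ is monotone or unimodal on $[0,\Lambda]$, with maximum $O(\ell^p)$. For it, the right side is $O(\delta\ell^p)$.

Since $D\delta\le2\Lambda$ and $y\le\Lambda$, the condensate contributes
$$\delta\gamma\,|\partial_u^pF(\Lambda,u)|\le C\eta\Lambda^{p+1}e^{-y/2}\le C\eta\,\ell^{p+2}/\Lambda .$$
Together, these estimates give
$$\delta\,\partial_u^pS=\int_0^\Lambda\partial_u^pF\,dx+O\big(\delta\ell^p+\eta\ell^{p+2}/\Lambda\big). \tag{10}$$
By (9), the integral equals $\Lambda^{p+1}h_p(y)+O(1)$. This proves (8).

For $u\le u_0$, the quantity $\ell$ is bounded and the integrand decays exponentially, uniformly in $u$. So (10) converges uniformly to $\partial_u^p\int_0^\infty F\,dx$.

To evaluate this integral, write the numerator of $F$ as $(\cosh x-1)+\cosh x\,(\cosh ux-1)$, and integrate the second term by parts:
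$$\int_0^\infty F\,dx=\int_0^\infty\frac{dx}{1+\cosh x}+u\int_0^\infty\frac{\sinh ux}{\sinh x}\,dx=1+\frac{\pi u}{2}\tan\frac{\pi u}{2}.$$
The last integral is tabulated in [17, §3.511]. $\square$

**Lemma 4.** On $[0,1)$ we have $WW''>\frac53W'^2$.

**Proof 4.** Use the variable $\theta=\pi u/2$. Then
$$W=\frac{\cos\theta+\theta\sin\theta}{\cos\theta},\qquad W_\theta=\frac{\theta+\sin\theta\cos\theta}{\cos^2\theta},\qquad W_{\theta\theta}=\frac{2W}{\cos^2\theta}.$$
With $\lambda=\sqrt{5/6}$, the claim is equivalent to positivity of
$$g(\theta)=\cos\theta+\theta\sin\theta-\lambda(\theta+\sin\theta\cos\theta).$$
Since $g'=\cos\theta\,(\theta-2\lambda\cos\theta)$, the minimum is at the unique solution of $\theta_0=2\lambda\cos\theta_0$. There,
$$g(\theta_0)=\cos\theta_0\,\big(\lambda\sin\theta_0-\tfrac23\big).$$
As $2\lambda\cos0.9>1.1$, we have $\theta_0>0.9$. Thus $\lambda\sin\theta_0>0.91\times0.78>\frac23$. $\square$

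**Lemma 5.** We have $6-3h_0h_2/h_1^2=\epsilon_\infty$. The function $1-\epsilon_\infty$ has one positive zero $y_*$, which is simple and lies in $(2.6,2.7)$. It is negative on $[0,y_*)$ and positive beyond $y_*$. For $y\ge1$,
$$|\epsilon_\infty|+|h_1/h_0^2-1|\le C/y .$$

**Proof 5.** Put $E=e^y-1-y$. Direct integration gives
$$h_0=e^{-y}\frac{E+y}{y},\qquad h_1=e^{-y}\frac{E}{y^2},\qquad h_2=e^{-y}\frac{2E-y^2}{y^3}.$$
These imply (4), the value $\epsilon_\infty(0)=2$, and the last estimate. Expanding in powers of $y$,
$$E^2(1-\epsilon_\infty)=\sum_{i\ge4}\big(2^i-3i^2+7i-2\big)\frac{y^i}{i!}.$$
The brackets equal $-6,-10,-4$ for $i=4,5,6$, and are positive for $i\ge7$. After division by $y^6$, the series therefore has a strictly positive derivative and runs from $-\infty$ to $+\infty$. Finally, (4) gives $\epsilon_\infty(2.6)>1.01$ and $\epsilon_\infty(2.7)<0.99$. $\square$

## C Evolution of the Gibbs state

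We will use the identity
$$2F=\frac{\cosh^2(xu/2)}{\cosh^2(x/2)}+\frac{\sinh^2(xu/2)}{\sinh^2(x/2)}. \tag{11}$$
The functions $z\tanh z$ and $z\coth z$ increase for $z>0$. Taking logarithmic $x$-derivatives of the two ratios shows that $F$ is non-decreasing in $x$ for $|u|\ge1$, and non-increasing for $|u|\le1$.

**Proof of Theorem 1.** Let $u\ge1$. We have
$$F_u-xF=\frac{x\,(1-e^{-xu}\cosh x)}{\sinh^2x}\ge0 .$$
From (11) and $\coth z\le1+1/z$,
$$F_u\le x\coth(xu/2)\,F\le(x+2)F,\qquad F_{uu}=x\coth(xu)\,F_u\le(x+2)^2F .$$
Let $\mathbb E$ be the average over $n$ with weights proportional to $(1+\gamma\delta_{nD})F(x_n,u)$. Then
$$\frac{SS_{uu}}{S_u^2}\le\frac{\mathbb E(x+2)^2}{(\mathbb Ex)^2}.$$

The weights are non-decreasing in $n$. They are therefore a mixture of uniform distributions on sets $\{n_0,\dots,D\}$. Put $\xi_n=x_n/\Lambda=n/D+O(1/D)$ and $\alpha=n_0/D$. Up to errors $O(1/D)$, such a uniform distribution gives $\xi$ the mean $(1+\alpha)/2$ and the second moment
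$$\tfrac13(1+\alpha+\alpha^2)\le\tfrac13(1+2\alpha).$$
Hence it satisfies
$$\mathbb E\xi\ge\tfrac12-O(1/D),\qquad \mathbb E\xi^2\le\tfrac13(4\,\mathbb E\xi-1)+O(1/D).$$
Both inequalities are linear in the distribution, so they pass to mixtures.

Now use $4z-1\le4z^2$ and $D\ge\Lambda$. We find $SS_{uu}/S_u^2\le\frac43+O(1/\Lambda)$, which is the stated bound on $\epsilon$. The three limits follow from (3), since $x_D$ is strictly the largest exponent. $\square$

**Proof of Theorem 2.** (a) The function $S$ is even and strictly convex. The remaining claims follow from Lemma 3 and $W(0)=1$.

(b) Wherever the relative error in (8) is small,
$$\epsilon=\epsilon_\infty(y)+O(1/\ell+\eta\ell/\Lambda). \tag{12}$$
By Lemma 5, $\sup_{y\ge3}\epsilon_\infty<1$. Choose a constant $\ell_0$ so large that, for small $\eta$, the conditions $\ell\ge\ell_0$ and $y\ge3$ imply $\epsilon<1$. We also require the relative error in (8) to be at most $\frac12$ for $\ell\ge\ell_0$. Four ranges then cover $u\ge0$.

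1. On $0\le u\le1-1/\ell_0$, we have $\delta S\to W$ in $C^2$. Lemma 4 and compactness give $\mathfrak a>0$.
2. On $1-1/\ell_0\le u\le1-3/\Lambda$, the choice of $\ell_0$ gives $\mathfrak a>0$.
3. On $0\le y\le3$, we have $\ell\ge\Lambda/3$. Equation (8) for $p\le3$ shows that
$$\frac{\delta^2}{\Lambda^4}\Big(SS_{uu}-\frac53S_u^2\Big)\longrightarrow\frac13h_1^2\,(1-\epsilon_\infty)$$
in $C^1$, as functions of $y$. The limit has a single zero, which is simple and interior. Thus $\mathfrak a$ has exactly one zero in this range, at $y=y_*+o(1)$, and changes sign there.
4. On $u\ge1$, Theorem 1 gives $\mathfrak a<0$.

At the zero, $\delta S=\Lambda h_0(y_*)(1+o(1))$. At the bounce, $\delta S=1+o(1)$. Their ratio gives (5).

(c) Lemma 3 gives $\delta S\asymp\ell$ throughout $[0,1]$. Consequently $1/\ell\asymp V_{\rm b}/V$. Before the exit we have $y>1$, and $1/y=\ell/\Lambda\asymp V/V_{\rm end}$.

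For $\ell\ge\ell_0$, equation (8) gives
$$\frac{V'}{V^2}=\beta\kappa\,\frac{\delta S_u}{(\delta S)^2}=\beta\kappa\,\frac{h_1}{h_0^2}\big[1+O(1/\ell+\eta\ell/\Lambda)\big].$$
This, (12) and Lemma 5 prove (6) in that range.

For $\ell\le\ell_0$, the condition $V\ge2V_{\rm b}$ confines $u$ to a fixed compact subset of $(0,1)$. There, convergence to $W$ bounds the left side of (6) from above, while $V_{\rm b}/V$ is bounded from below. Enlarging $C$ completes the proof. $\square$

**Proof of Theorem 3.** Different modes $n$ are independent. On the normalised mode $t_\phi$, the state is a displaced thermal state. Denote its thermal and coherent occupations by $N_n$ and $Q_n$, so that $v_nN_n=F(x_n,u)/\beta$. The variance of its number operator is
$$N_n^2+N_n+Q_n(2N_n+1)\le(2N_n+1)(N_n+Q_n).$$
Multiplying by $v_n^2$ and summing,
$$\frac{\langle\hat V^2\rangle-V^2}{V^2}\le\frac{2\max_nF(x_n,u)+\beta v_{\max}}{S(u)} .$$
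We always have $S(u)\ge S(0)=(1+o(1))/\delta$. For $|u|\le1$, equation (11) gives $F\le1$. For $|u|\ge1$, the maximum is attained at $n=D$, and is at most $S/(1+\gamma)$. This proves the variance bound.

For $|u|\le1$, the term $F(x_D,u)$ is the smallest of the $D$ thermal terms. Hence $V_{\rm co}\le(\gamma/D)V_{\rm th}$. $\square$

## D Bounds on the number of e-folds

**Lemma 6.** The on-shell states of section 4.1 satisfy (7).

**Proof 6.** The form $\langle a_n^\dagger(f)a_n(f')\rangle$ is positive semidefinite. By (2) and the Cauchy–Schwarz inequality, it descends to the quotient of $C_c^\infty(\mathbb R)$ by the range of $\partial_\phi^2-M_n$. This range consists exactly of the test functions whose two moments $\int fe^{\pm m_n\phi}\,d\phi$ vanish.

The form is therefore a positive semidefinite $2\times2$ matrix in these moments. For $f=t_\phi$, the moments are $\tau_ne^{\pm m_n\phi}$. The diagonal entries give $A_n,B_n\ge0$, and the off-diagonal entries give a constant. $\square$

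**Proof of Theorem 4.** Write $V_i=V(\phi_i)$, and note that $V'(\phi_1)\ge0$.

(a) Equation (7) implies $|V'''|\le KV''$. Hence $V''(\phi)\ge V''(\phi_2)e^{-K(\phi_2-\phi)}$ for $\phi\le\phi_2$. Integrating over the interval,
$$V'(\phi_2)\ge V''(\phi_2)\,\frac{1-e^{-K\Delta}}{K}\ge\frac{V''(\phi_2)}{K+1/\Delta}.$$
The condition $\epsilon\le\epsilon_0$ reads $VV''\ge(1+r)V'^2$. It has two consequences:
$$\frac{V'(\phi_2)}{V_2}\le\frac{K+1/\Delta}{1+r},\qquad V^{-r}\text{ is concave on }[\phi_1,\phi_2].$$
Comparing $V_1^{-r}$ with the tangent to $V^{-r}$ at $\phi_2$ gives
$$e^{3r\mathcal N}\le1+r\Delta\,\frac{V'(\phi_2)}{V_2}\le2+K\Delta .$$

For sharpness, take $K=1$ and $0<s<1/r$, and set
$$V_s(\phi)=\int_0^1\exp(z^{1/s}\phi)\,dz .$$
As $\phi\to-\infty$, its derivatives satisfy $V_s^{(p)}\sim s\,\Gamma(s+p)\,|\phi|^{-s-p}$. So $\epsilon\to3-3/s<\epsilon_0$, and there is a $\phi_2$ such that $\epsilon<\epsilon_0$ for all $\phi\le\phi_2$. On $[\phi_2-\Delta,\phi_2]$ we have $\mathcal N=\frac s3\ln\Delta+O(1)$.

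On this compact interval, the Riemann sums for $V_s$ converge in $C^2$. They have the form (7), and are volumes of on-shell coherent states. Letting $s\to1/r$ proves sharpness.

(b) Equation (7) also gives $V''\ge k_{\min}V'$, and therefore $V'\ge k_{\min}(V-V_1)$. If $V_2\le2V_1$, there is nothing to prove.

Otherwise, let $V(\phi_*)=2V_1$, so that $V'/V\ge k_{\min}/2$ at $\phi_*$. The positive concave function $V^{-r}$ lies below its tangent at $\phi_*$. This forces $\phi_2-\phi_*\le2/(rk_{\min})$. Now apply (a) on $(\phi_*,\phi_2]$.

(c) Here $V=V_0+Ae^{k\phi}+Be^{-k\phi}$. Since $(V_1-V_0)^2\ge4AB$ and $V_1\ge V_0$,
$$V'^2=k^2\big[(V-V_0)^2-4AB\big]\ge k^2(V-V_1)(V+V_1-2V_0)\ge(V-V_1)V''.$$
Together with $VV''\ge\frac53V'^2$, this gives $V\ge\frac53(V-V_1)$. Thus $V_2\le\frac52V_1$. $\square$

**Proof of Theorem 5.** The Heisenberg equations give $a_n(\phi)=a_n\cosh m_n\phi-ia_n^\dagger\sinh m_n\phi$. For $\hat N_n=a_n^\dagger a_n$, it follows that
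$$\hat N_n(\phi)+\tfrac12=\big(\hat N_n+\tfrac12\big)\cosh k_n\phi+\tfrac i2\big(a_n^2-a_n^{\dagger2}\big)\sinh k_n\phi . \tag{13}$$

(a) The expectation of (13) is at least $\frac12$ for all $\phi$. It must therefore equal $R_n\cosh k_n(\phi-\bar\phi_n)$, for some $\bar\phi_n$ and some $R_n\ge\frac12$. In particular, $V$ has the form (7).

On $[\phi_1,\phi_2]$ we have $v_{\min}\langle\hat N_n(\phi)\rangle\le V_2$. Hence
$$\cosh k_n(\phi-\bar\phi_n)\le1+2V_2/v_{\min},\qquad k_n|\phi-\bar\phi_n|\le\ln(2+4V_2/v_{\min}).$$
Applying this to the fastest mode at both endpoints gives $K\Delta\le2\ln(2+4V_2/v_{\min})$. Insert this in Theorem 4(a).

(b) By (13), $\mathcal P=\sum_nv_n[(2\hat N_n+1)\cosh x_n-1]$. Its Gibbs state is a product of thermal states. With $w_n=\beta v_n\cosh x_n$, the volume is given by
$$2\beta V=\sum_n(w_n\coth w_n)\,\tilde F(x_n,u)-\beta\sum_nv_n,\qquad \tilde F(x,u)=\frac{\cosh xu}{\cosh x}.$$
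This function is even and strictly convex, and $V'/V\to K$ at late times.

The hypothesis on $\beta$ gives $w_n\coth w_n=1+O(e^{-\Lambda})$ and $\delta\beta\sum_nv_n\le2\Lambda e^{-2\Lambda}$. All $u$-derivatives of $\tilde F$ are non-negative for $u\ge0$, and $\delta\sum_n\tilde F(x_n,u)$ is bounded below by a positive constant. So $2\beta V$ and its derivatives agree with those of $\sum_n\tilde F(x_n,u)$ up to factors $1+o(1)$, uniformly on $[0,1]$.

The remainder
$$\tilde F-e^{-(1-u)x}=\frac{e^{-(1+u)x}-q\,e^{-(1-u)x}}{1+q}$$
satisfies (9). Lemma 3 therefore holds for this sum, with $\eta=0$ and with $W$ replaced by [17, §3.511]
$$\tilde W(u)=\int_0^\infty\tilde F\,dx=\frac\pi2\sec\frac{\pi u}{2}.$$
Direct differentiation gives $\tilde W\tilde W''>2\tilde W'^2$ on $[0,1)$, which replaces Lemma 4.

The arguments for the first two ranges in the proof of Theorem 2(b) now apply, and give $\mathfrak a>0$ on $[0,T-3/K]$. The number of e-folds on this interval is
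$$\tfrac13\ln\frac{2\Lambda h_0(3)}{\pi}+o(1)>\tfrac13\ln\Lambda-1 .$$
Finally, $V_2\le V(T)\le D/\beta$. $\square$
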